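\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{keylemma}[lemma]{Key Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\md}{md}

\begin{document}

\title{A globalization for spaces that are geodesic\\ outside codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrunin proved that a local lower curvature bound on a geodesic space holds globally on its completion. We show that in dimension $n$ no geodesics are needed near a set of $\sigma$-finite $(n-2)$-dimensional packing measure: it is necessary and sufficient to check the tangent cones there. The exponent $n-2$ is optimal, which disproves a conjecture of Nan Li. If the $r$-tubes around the exceptional set have volume $o(r^2)$, then nothing has to be checked.
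\end{abstract}

\section*{Introduction}

We start with the terminology.

\begin{itemize}
\item The \emph{$\kappa$-comparison} holds for a quadruple $(p;x^1,x^2,x^3)$ if its three model angles at $p$ sum to at most $2\pi$, or one of them is undefined. A complete length space where it always holds is an \emph{Alexandrov space with curvature $\ge\kappa$}. A space has \emph{curvature $\ge\kappa$ locally} if it holds in a neighborhood of each point.
\item Let $X$ be a length space with curvature $\ge\kappa$ locally. A point of the completion $\bar X$ is \emph{good} if the $\kappa$-comparison holds in some neighborhood of it in $\bar X$. Good points form an open connected set $R\supset X$. The \emph{dimension} $n$ of $X$ means the Hausdorff dimension of $R$, and $\vol$ is the $n$-dimensional Hausdorff measure on $R$.
\item The space $X$ is \emph{geodesic near} $y\in\bar X$ if any two points of $X$ sufficiently close to $y$ are joined by a minimizing geodesic in $X$.
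\item A set has \emph{$\sigma$-finite $m$-dimensional packing measure} if it is a countable union of sets $A$ with the following property: the sums $\sum r_i^m$ are bounded over all families of disjoint balls with centers in $A$ and sufficiently small radii $r_i$. Countable unions of Lipschitz images of subsets of $\mathbb R^m$ are examples.
\item The \emph{tangent cone} at $y$ is the pointed Gromov--Hausdorff limit of $(r^{-1}\bar X,y)$ as $r\to0$. The open $r$-neighborhood of a set $T$ is denoted by $B(T,r)$.
\end{itemize}

\begin{theorem}
Let $X$ be a length space with curvature $\ge\kappa$ locally, and let $T\subset\bar X$. Suppose that $X$ is geodesic near every point of $\bar X\setminus(X\cup T)$. If $T\ne\varnothing$, suppose also that $X$ has finite dimension $n$ and that one of the following holds.
\begin{itemize}
\item[(A)] The set $T$ has $\sigma$-finite $(n-2)$-dimensional packing measure. At each point of $T$ the tangent cone exists and is an $n$-dimensional Alexandrov space with curvature $\ge0$.
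\item[(B)] The set $T$ is a countable union of sets $T_i$ such that
\[\liminf_{r\to0}\,r^{-2}\vol B(T_i,r)=0.\]
\end{itemize}
Then $\bar X$ is an Alexandrov space with curvature $\ge\kappa$.
\end{theorem}

The case $T=\varnothing$ contains Petrunin's theorem \cite{pet}. For $T=\bar X\setminus X$ there is no assumption on geodesics at all. The condition on tangent cones is necessary \cite{bgp}, so (A) is a criterion.

Earlier extensions of \cite{pet} weaken the convexity assumption but keep it. Grove and Wilking \cite{gw} assume almost everywhere convexity, and Li \cite{li} assumes a probabilistic convexity. Li conjectured that the condition on tangent cones suffices whenever the exceptional set has zero $(n-1)$-dimensional Hausdorff measure \cite[Conjecture 3.3]{li2}. This was known for discrete sets, by Ge and Li \cite{gl}, and there is a criterion of the same kind for smoothly stratified spaces \cite{bkmr}. Part (A) proves the conjecture for completions, up to and including packing dimension $n-2$. We show that it fails in every dimension between $n-2$ and $n-1$. Part (B) is sharp as well. For related removability results and questions about Ricci curvature, see \cite{as}.

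Section~\ref{sec:start} reduces the theorem to a local statement. Section~\ref{sec:aux} contains the analytic part, and Section~\ref{sec:proof} finishes the proof. The examples are in Section~\ref{sec:rem}.

\section{Observation and reformulation}\label{sec:start}

Put $Y=\bar X$ and $S=Y\setminus R$. We write $|xy|$ for distances and $d_F$ for the distance function from a point or a set $F$. After rescaling, $|\kappa|\le1$. The set $R$ is a length space, since it contains the dense length space $X$. Constants denoted by $C$ depend only on $n$.

\parbf{Comparison along geodesics.}
Let $\md$ solve $\md''+\kappa\md=1$ with $\md(0)=\md'(0)=0$. For a function $f$ and a unit-speed geodesic $\gamma$, consider the inequality
\begin{equation}\label{conc}
(\md\circ f\circ\gamma)''+\kappa\cdot\md\circ f\circ\gamma\le1,
\end{equation}
in the sense of distributions or, equivalently, of barriers. For a $1$-Lipschitz function with $0<f<1$ it reads $f''\le \mathrm{ct}(f)(1-f'^2)$, where $\mathrm{ct}=\md''/\md'$ is decreasing.

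At a good point $p$, the three angles between three geodesics sum to at most $2\pi$. If $d_x$ satisfies \eqref{conc} along $[pz]$, then the angle between $[pz]$ and any $[px]$ is at least the model angle. Hence, for quadruples of diameter less than $1$:
\begin{itemize}
\item[$(*)$] The $\kappa$-comparison holds for $(p;x^1,x^2,x^3)$ if there are geodesics $[px^j]\subset R$ along which every $d_{x^i}$ satisfies \eqref{conc}.
\end{itemize}

The next lemma comes from \cite[Lemma 2.5]{pet}. In this form it is proved in \cite[Section 2]{li}.

\begin{lemma}\label{tube}
Let $[pq]\subset R$ be a geodesic of length less than $1$, and let $p_0$ be an interior point of it. For any $r>0$ there is a neighborhood $U$ of $[p_0q]$ with two properties. Every geodesic with ends in $U$, in $Y$ or in its ultrapower, stays within distance $r$ of $[p_0q]$. The function $d_{p_0}$ satisfies \eqref{conc} along geodesics in $U$.
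\end{lemma}

\begin{observation}\label{obs}
Let $D\subset R$ be dense, $y\in Y$ and $r<1/2$. If any two points of $D\cap B(y,r)$ are joined by a geodesic in $D$, then the $\kappa$-comparison holds in $B(y,r/3)$.
\end{observation}

\begin{proof}
It suffices to consider quadruples in $D$. Choose $[px^j]\subset D$. Any point $q\ne x^i$ on it is joined to $x^i$ in $D$. For $p_0$ inside $[x^iq]$, the function $|x^ip_0|+d_{p_0}$ supports $d_{x^i}$ from above at $q$. Apply Lemma~\ref{tube} and let $p_0\to x^i$. This gives \eqref{conc} for $d_{x^i}$ in the barrier sense, and $(*)$ applies.
\end{proof}

\parbf{Reformulation.}
Taking $D=X$, we get $S\subset T$. By the globalization theorem for complete spaces \cite{bgp,akp}, it is enough to prove that $S=\varnothing$.

Assume from now on that $S\ne\varnothing$; so $n<\infty$. Then $R$ is locally compact, and closed balls $\bar B(x,r)$ with $r<d_S(x)$ are compact. Taking $D=R$, we get
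\begin{equation}\label{radius}
\text{the $\kappa$-comparison holds in $B(x,d_S(x)/6)$ if $0<d_S(x)<1$.}
\end{equation}

\begin{lemma}\label{baire}
There are $y\in S$ and $0<\rho<\frac1{100n}$ such that $\Omega=R\cap B(y,7\rho)$ has finite volume and the following holds.

In case (B), $\liminf_{r\to0}r^{-2}\vol(\Omega\cap\{d_S<r\})=0$.

In case (A), the ball $\bar B(y,7\rho)$ is compact. There is a finite measure $\mu$ on $S$ such that, for $s\in S\cap B(y,50\rho)$ and $r<50\rho$,
\begin{gather}
\mu B(s,r)\ge r^{n-2},\qquad \vol\bigl(B(s,r)\cap\{d_S\ge r/4\}\bigr)\le Cr^n,\label{mu}\\
\text{$B(s,r)$ contains at most $C$ points with mutual distances $>r/100$.}\label{doub}
\end{gather}
Moreover, for $U\subset\Omega$ and $r\le 8\rho$,
\begin{equation}\label{tubes}
\vol(U\cap\{d_S<r\})\le Cr^2\,\mu B(U,2r).
\end{equation}
\end{lemma}

\begin{proof}
In case (B), Baire's theorem gives a nonempty open piece of $S$ that lies in the closure of one $T_i$. This is enough.

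Consider case (A). By the Bishop--Gromov inequality in the tangent cone, \eqref{doub} holds at each $s\in S$ for all small $r$. This condition is closed in $s$, and bounds on packing sums pass to closures. So Baire's theorem gives a closed ball $A$ of the space $S$, centered at some $y$, on which \eqref{doub} holds uniformly and the packing sums are bounded. In particular $A$ is compact.

To construct $\mu$, choose nested maximal $10^{-k}$-separated sets $N_k\subset A$ for $k\ge k_0$. Attach each point of $N_{k+1}$ to a nearest point of $N_k$. In the resulting forest, give the vertices of level $k$ the weight $10^{-k(n-2)}$. Incomparable vertices of levels $k\le l$ are at distance at least $(\frac12-\frac19)10^{-k}$. Therefore the total weight of an antichain is bounded.

Go from a level $l$ up to the level $k_0$. Whenever the mass at and below a vertex is less than its weight, put the missing mass at that vertex. The total mass is then the weight of an antichain. A multiple of a weak limit as $l\to\infty$ is the required $\mu$.

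The volume bound in \eqref{mu} follows from \eqref{doub}, \eqref{radius} and Bishop's inequality. The shell $U\cap\{t/2\le d_S<t\}$ is covered by at most $Ct^{2-n}\mu B(U,2t)$ balls $B(s,2t)$. Summing over $t=2^{-i}r$ gives \eqref{tubes}. Each shell is also covered by finitely many compact balls, so $\bar B(y,7\rho)$ is totally bounded.
\end{proof}

Fix such $y$ and $\rho$, and put $\Omega_k=R\cap B(y,k\rho)$. We will show that $y$ is good, which is a contradiction.

\section{Auxiliary statements}\label{sec:aux}

\parbf{Calculus.}
Each point of $R$ has arbitrarily small compact convex neighborhoods. Along a noncollapsing convergent sequence of balls with $\kappa$-comparison, they can be chosen of uniform size. This is Perelman's construction; see \cite{ln} for non-complete spaces. These neighborhoods are Alexandrov spaces, so they are $\mathrm{RCD}(-K,n)$ spaces with $K=n-1$ \cite{pet2,zz}. For curvature $\ge0$ one can take $K=0$.

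We use the calculus of \cite{gig} on such spaces, the Poincar\'e inequality, and the facts below. Here $P_t$ is the heat flow and $\|\cdot\|$ is the $L^2$-norm.

\begin{enumerate}
\item[(i)] The operator $P_t\colon L^1\to L^\infty$ is bounded, and $|\nabla P_tf|\le e^{Kt}P_t|\nabla f|$ \cite{sav}. A function with $|\nabla f|\le1$ is $1$-Lipschitz. There are Lipschitz cutoff functions with bounded Laplacian, and for concentric balls the bounds depend only on $n$, $K$ and the radii \cite{mn}. Functions with bounded Laplacian are locally Lipschitz \cite{jia}.

\item[(ii)] Put $\|f\|_\Delta=\|f\|+\|\Delta f\|$. Then $\|\Hess f\|\le C\|f\|_\Delta$ and $\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_\Delta$ \cite{gig,ams}. Suppose $f$ is Lipschitz, $\Delta f\in L^2$ and $H=\Hess f$. For bounded $0\le\phi\in W^{1,2}$, Bochner's inequality \cite{gig} reads
\begin{equation}\label{boch}
\int\phi\,\bigl(|H|^2-(\Delta f)^2-K|\nabla f|^2\bigr)+\int\nabla\phi\cdot(H\nabla f-\Delta f\,\nabla f)\le0.
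\end{equation}

\item[(iii)] Along a noncollapsing convergent sequence the following holds, after passing to subsequences \cite{ah,abs,ahpt}. Uniformly bounded functions with bounded total variations converge strongly in $L^1$, and the variation on open sets is lower semicontinuous. Vector fields bounded in $L^2$ converge weakly; their norms are locally lower semicontinuous, and the convergence is strong if the norms converge. If functions and their Laplacians are uniformly bounded, then the functions converge, and their Laplacians and Hessians converge weakly in $L^2$. A Lipschitz function on the limit is a limit of uniformly Lipschitz functions with strongly convergent gradients. Pairings of weakly and strongly convergent sequences converge.
\end{enumerate}

Fix a smooth nondecreasing function $\chi$ that vanishes on $[0,1]$, is positive on $(1,\infty)$ and equals $1$ on $[2,\infty)$.

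\parbf{An equation with almost bounded flux.}
Given $M\ge1$, $0<\eps<1$ and a function $u$, put
\[W=|\nabla u|,\qquad \nu=\nabla u/W,\qquad a=M\chi(W),\qquad \sigma=a+\eps W,\qquad Z=\sigma\nu.\]
Where $W=0$, let $\nu$ be any unit field. Consider the equation
\begin{equation}\label{eq}
\Div Z=g.
\end{equation}
As in the regularity theory of the $p$-Laplacian \cite{bv}, we test \eqref{boch} against a function of $W$.

\begin{lemma}\label{pde}
Let $u\in W^{1,2}(U)$ solve \eqref{eq}, with $u$ and $g$ bounded. Here $U$ is open in $R$ or in an $n$-dimensional Alexandrov space with curvature $\ge0$.

(a) For compact $E\subset U$ we have $\|\eps W\|_{L^4(E)}^2\le C'\eps$. The constant $C'$ depends only on $E$, $U$, $M$ and upper bounds for $|u|$, $|g|$ and $\int\sigma W$.

(b) We have $a\in W^{1,2}_{\rm loc}$. There is a function $Q$ with
\[(\nu\cdot\nabla a)^2\le Q,\qquad |\nabla (a^2)|^2\le CM^2Q,\]
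such that for every compactly supported Lipschitz $\eta\ge0$ with $\Delta\eta\in L^2$,
\begin{equation}\label{main}
\int\eta Q\le\int\eta\,(g^2+K\sigma^2)+2\int g\,Z\cdot\nabla\eta+\int\Hess\eta(Z,Z).
\end{equation}
\end{lemma}

\begin{proof}
(a) Work in a compact convex neighborhood. Let $\xi$ be a cutoff as in (i), supported in its interior. For small $t$ put
\[J=(1-t\Delta)^{-1}=\int_0^\infty e^{-\tau}P_{t\tau}\,d\tau,\qquad w=u-Ju=-t\Delta Ju.\]
The spectral theorem gives $\|w\|^2\le t\|W\|^2$. Writing $u=Ju+w$, we get
\[\eps\int\nabla u\cdot\nabla(\xi^2w)\ge\frac\eps t\|\xi w\|^2-\eps\int w^2|\nabla\xi|^2\ge\frac\eps t\|\xi w\|^2-C't.\]
The function $G(s)=M\int_0^s\chi$ is convex, nondecreasing and $M$-Lipschitz. By (i), $|\nabla Ju|\le JW+e$ with $e\ge0$ and $\int e\le C't$. By Jensen's inequality,
\[a\nu\cdot\nabla w\ge G(W)-G(|\nabla Ju|)\ge G(W)-JG(W)-Me.\]
Since $J$ is self-adjoint and $|\xi^2-J\xi^2|\le C't$, it follows that
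\[\int a\nu\cdot\nabla(\xi^2w)\ge-C't-C'\|\xi w\|.\]
Now test \eqref{eq} with $\xi^2w$. We get $\frac\eps t\|\xi w\|^2\le C't+C'\|\xi w\|$, that is, $\|\xi\Delta Ju\|\le C'/\eps$. Letting $t\to0$ bounds $\Delta u$ by $C'/\eps$ in $L^2_{\rm loc}$. It remains to apply (ii) to the product of $u$ and a cutoff.

(b) Inequality \eqref{main} is linear in $\eta$. So we may work in one convex neighborhood and assume that $\Delta u\in L^2$ there. Put $\psi=\sigma/W$, $\sigma'=\eps+M\chi'(W)$ and $H=\Hess u$. Let $\perp$ denote the part orthogonal to $\nu$. Define
\[Q=\sigma'^2H(\nu,\nu)^2+2\psi\sigma'|(H\nu)^\perp|^2+\psi^2|H^\perp|^2.\]
Both pointwise bounds follow from $\nabla a=M\chi'(W)H\nu$.

First let $u$ be any Lipschitz function with $\Delta u\in L^2$, and define $g=\Div Z$. Put $V=H\nabla u-\Delta u\,\nabla u$. From $\nabla W=H\nu$ we obtain
\begin{gather*}
g=\psi\Delta u+(\sigma'-\psi)H(\nu,\nu),\qquad \psi^2V=\nabla_ZZ-gZ,\\
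\psi^2\bigl(|H|^2-(\Delta u)^2\bigr)+\nabla(\psi^2)\cdot V=Q-g^2.
\end{gather*}
Apply \eqref{boch} with $\phi=\eta\psi^2$. Then \eqref{main} follows from
\[0=\int\Div\bigl((Z\cdot\nabla\eta)Z\bigr)=\int\Hess\eta(Z,Z)+\int\nabla\eta\cdot(\nabla_ZZ+gZ).\]

In general, apply this to $P_tu$ and let $t\to0$. By (ii), the Hessians and Laplacians converge in $L^2$ and the gradients converge in $L^4$. All coefficients are bounded continuous functions of $\nabla u$. So \eqref{main} and the formula for $\nabla a$ pass to the limit.
\end{proof}

\parbf{Cutoff functions.}
The use of a double obstacle problem here is taken from \cite{gm}.

\begin{lemma}\label{cut}
For $r<\rho/10$ there are a compactly supported Lipschitz function $\eta_r\colon\Omega\to[0,1]$ and a set $D_r\subset\Omega$ with the following properties. We have $\eta_r=0$ on $\{d_S\le r\}$, $\eta_r=1$ outside $D_r$, and $|\Delta\eta_r|\le C/r^2$. Further, for $U\subset\Omega$,
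\begin{gather}
\vol(D_r\cap\Omega_6)\le\vol(\Omega\cap\{d_S<7r\})+r^3,\label{D}\\
\int_U\bigl(r|\nabla\eta_r|+r^2|\Hess\eta_r|\bigr)\le C\vol\bigl(D_r\cap\{d_S\ge r\}\cap B(U,2r)\bigr).\label{hess}
\end{gather}
In case (A), $D_r=\Omega\cap\{d_{Y\setminus\Omega}\le6r\}$.
\end{lemma}

\begin{proof}
Take an open set $O$ with compact closure in $\Omega$. Put $F=Y\setminus O$ and $D_r=\Omega\cap\{d_F\le5r\}$. As $O$ exhausts $\Omega$, the function $d_F$ increases to $d_{Y\setminus\Omega}$. So \eqref{D} holds for large $O$. In case (A), take $O=\{d_{Y\setminus\Omega}>r\}$.

Put $F'=\{d_F\ge5r\}$, $f_+=\chi(d_F/r)$ and $f_-=1-\chi(d_{F'}/r)$; then $f_-\le f_+$. Near a point $x$ where one of these functions is not locally constant, the corresponding distance function is a minimum of functions $d_p+\mathrm{const}$ with $|px|=r/100$. By \eqref{radius}, moving the points near $x$ a distance $t$ towards $p$ multiplies distances by at least $1-Ct/r$. This gives the usual Laplacian comparison $\Delta d_p\le C/r$. Hence $\Delta f_+\le\Lambda$ and $\Delta f_-\ge-\Lambda$, with $\Lambda=C/r^2$.

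Let $\eta_r\in W^{1,2}(O)$ minimize
\[\int\tfrac12|\nabla\eta|^2+2\Lambda(\eta-f_+)^++2\Lambda(f_--\eta)^+.\]
A minimizer exists because one may truncate to $[0,1]$, and it satisfies $|\Delta\eta_r|\le2\Lambda$. Replacing $\eta$ by $\min\{\eta,f_+\}$ increases the first term by at most $\Lambda\int(\eta-f_+)^+$. Hence $\eta_r\le f_+$, and in the same way $\eta_r\ge f_-$. Extend $\eta_r$ by zero.

Let $v$ be the volume on the right of \eqref{hess}. The derivatives of $\eta_r$ vanish outside $D_r\cap\{d_S\ge r\}$. So Caccioppoli's inequality gives $\int_{B(U,r)}|\nabla\eta_r|^2\le Cv/r^2$. Inequality \eqref{boch}, with $\phi$ the square of $(1-d_U/r)^+$, then gives $\int_U|\Hess\eta_r|^2\le Cv/r^4$. The Cauchy--Schwarz inequality yields \eqref{hess}.
\end{proof}

\parbf{Calibrations.}
In case (B), these cutoffs will make the last term of \eqref{main} small. In case (A) they only make it bounded, and we have to find its sign. The next two lemmas do this.

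Let $Z$ be a vector field with $|Z|\le1$ and $\Div Z=0$. We say that $Z$ \emph{calibrates} a bounded function $v$ of locally bounded variation if
\begin{equation}\label{cal}
\int\xi\,d|Dv|\le-\int v\,Z\cdot\nabla\xi
\end{equation}
for all compactly supported Lipschitz $\xi\ge0$. The opposite inequality always holds.

\begin{lemma}\label{calib}
Let $B(o,9)$ be a ball in an $n$-dimensional Alexandrov space with curvature $\ge0$. Let $Z$ calibrate functions $v_1,v_2,\ldots\colon B(o,9)\to[0,1]$. Suppose that almost every point lies in arbitrarily small balls $B$ such that some $v_i$ takes each of the values $0$ and $1$ on at least a third of $B$. Then $|Z|=1$ almost everywhere in $U=B(o,8)$, and
\[\int\Hess\varphi(Z,Z)\ge0\]
for every Lipschitz $\varphi\ge0$ with compact support in $U$ and $\Delta\varphi\in L^2$.
\end{lemma}

\begin{proof}
We first show that any field $Z'$ calibrating all the $v_i$ in $U$ has unit length. Otherwise $|Z'|\le1-c$ on a set $E$ of positive volume, for some $c>0$. Apply the Hodge heat flow to $1_EZ'$ for a short time; it does not increase the supremum norm \cite{gig}. For any $\delta>0$ this gives a field $V$ with $|V|\le1-c$ and $\Div V\in L^2$, such that $|V-Z'|<\delta$ on a set of positive volume.

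In that set choose a Lebesgue point of $|V-Z'|$ and of $|\Div V|$. Take a ball $B$ of small radius $t$ containing it, and a function $v_i$, as in the hypothesis. Let $\xi$ be a $1/t$-Lipschitz cutoff that equals $1$ on $2B$ and vanishes outside $3B$. Then
\begin{align*}
\int\xi\,d|Dv_i|&\le-\int v_i\Div(\xi V)+\int\xi|\Div V|+\int|V-Z'||\nabla\xi|\\
&\le(1-c)\int\xi\,d|Dv_i|+C\delta\,t^{-1}\vol B.
\end{align*}
The Poincar\'e inequality gives $|Dv_i|(2B)\ge(Ct)^{-1}\vol B$. For small $\delta$ this is a contradiction.

The field $(Z+Z')/2$ also calibrates all the $v_i$, so it has unit length as well. Thus $Z$ is the \emph{only} such field in $U$.

Now we approximate $Z$ by solutions of \eqref{eq}. The field $Z$ calibrates $v=\sum2^{-i}v_i$. Choose Lipschitz functions $f_l$ with values in $[0,1]$ such that, near $\bar U$, $f_l\to v$ in $L^1$ and $|\nabla f_l|\vol\to|Dv|$ weakly. By \eqref{cal}, $|\nabla f_l|-Z\cdot\nabla f_l\to0$ in $L^1(U)$.

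Minimize $\int G(W)+\frac\eps2W^2$ on $lf_l+W^{1,2}_0(U)$, with $M=1$. This gives a bounded solution $u_l$ of \eqref{eq} with $g=0$; denote its field by $Z_l$. For fixed $l$, the integral $\int\sigma W$ stays bounded as $\eps\to0$. So, using Lemma~\ref{pde}(a), we can choose $\eps=\eps_l$ such that $\eps W\to0$ in $L^2$ and in $L^4_{\rm loc}$, and $\int\eps W|\nabla f_l|\to0$.

Both $Z_l$ and $Z$ are divergence free, and $\sigma W\ge W-2$. Therefore
\[\int_U Z_l\cdot\nabla f_l=\frac1l\int_U\sigma W\ge\frac1l\int_U(Z\cdot\nabla u_l-2)=\int_U Z\cdot\nabla f_l-o(1).\]
Since $|Z_l|\le1+\eps W$, it follows that $|\nabla f_l|-Z_l\cdot\nabla f_l\to0$ in $L^1(U)$ too.

Let $Z'$ be a weak limit of the $Z_l$. It is divergence free, $|Z'|\le1$, and
\[-\int v\,Z'\cdot\nabla\xi=-\int v\,Z\cdot\nabla\xi=\sum2^{-i}\int\xi\,d|Dv_i|.\]
Hence $Z'$ calibrates every $v_i$, and so $Z'=Z$. As $|Z|=1$, the convergence $Z_l\to Z$ is strong in $L^2$, and hence in $L^4_{\rm loc}$. It remains to pass to the limit in \eqref{main}, with $g=0$ and $K=0$.
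\end{proof}

\begin{lemma}\label{blow}
In case (A), let $t_j\to0$ and $s_j\in S\cap B(y,5\rho)$. Suppose that $(t_j^{-1}Y,s_j)$ converges to an $n$-dimensional Alexandrov space $(Y_\infty,o)$ with curvature $\ge0$, and that $t_j^{2-n}\mu B(s_j,20t_j)\to m<\infty$. Let $u_j$ be bounded solutions of \eqref{eq} in $\Omega$, with the same $M$ and uniformly bounded $g_j$, such that
\begin{equation}\label{small}
t_j^{2-n}\int_{B(s_j,10t_j)\cap\{d_S\ge t_j^2\}}\bigl(Q_j+t_j^{-2}(\eps_jW_j)^4\bigr)\to0.
\end{equation}
Let $\xi_j\ge0$ be $C/t_j$-Lipschitz functions vanishing outside $B(s_j,3t_j)$. Then, for $0<\theta<1/10$,
\[\limsup_{j\to\infty}\ t_j^{2-n}\int\xi_j\Hess\eta_{\theta t_j}(Z_j,Z_j)\le CM^2m\sqrt\theta.\]
\end{lemma}

\begin{proof}
Divide the metric and $u_j$ by $t_j$; then $\Div Z_j\to0$ uniformly. We pass to subsequences without mention. Let $S_\infty$ be the limit of $S$. By \eqref{mu}, we have $m\ge1$, and for $r\le1$ an $r$-separated subset of $S_\infty\cap B(o,10)$ has at most $Cmr^{2-n}$ points. Hence
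\begin{equation}\label{sinf}
\vol\bigl(B(S_\infty,r)\cap B(o,9)\bigr)\le Cmr^2.
\end{equation}
In particular, the gradients of $\chi(d_{S_\infty}/r)$ tend to $0$ in $L^1(B(o,9))$ as $r\to0$. Multiplying by these functions, we see that three properties of bounded fields and functions extend from $B(o,9)\setminus S_\infty$ to $B(o,9)$: zero variation, zero divergence, and \eqref{cal}.

Away from $S_\infty$ we can use (iii), thanks to \eqref{radius}. By \eqref{small} and Lemma~\ref{pde}(b), $\nabla(a_j^2)\to0$ in $L^2_{\rm loc}$ there. So $a_j$ and $\sigma_j$ converge in $L^4_{\rm loc}$ to a constant $c\in[0,M]$. The Hessians of the cutoffs are bounded in $L^2$ and supported in $\{d_S\ge\theta\}$. If $c=0$, the integral in question therefore tends to $0$.

Assume $c>0$. Let $Z$ be the weak limit of $Z_j/c$; then $|Z|\le1$ and $\Div Z=0$. Let us check the hypothesis of Lemma~\ref{calib}.

Take a ball $B$ with closure in $B(o,9)\setminus S_\infty$, and balls $B_j\to B$. We have $a_j=0$ almost everywhere on each level set of $u_j$, so these level sets occupy a vanishing part of $B_j$. Hence there is a smooth nondecreasing $\beta_j\colon\mathbb R\to[0,1]$ such that $w_j=\beta_j\circ u_j$ takes each of the values $0$ and $1$ on at least a third of $B_j$. For uniformly Lipschitz test functions $\zeta\ge0$ supported away from $S_\infty$,
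\[\int\zeta\sigma_j|\nabla w_j|=\int\zeta\,Z_j\cdot\nabla w_j=-\int w_j\,Z_j\cdot\nabla\zeta+o(1).\]
The function $\tilde w_j=\min\{a_j^2/c^2,1\}\,w_j$ satisfies $\tilde w_j-w_j\to0$ in $L^1_{\rm loc}$, and
\[|\nabla\tilde w_j|\le c^{-1}\sigma_j|\nabla w_j|+c^{-2}|\nabla(a_j^2)|.\]
By (iii), $w_j$ converges strongly to a function $v$ satisfying \eqref{cal}. It takes each of the values $0$ and $1$ on at least a third of $B$. Do this for a countable base of balls $B$.

Lemma~\ref{calib} gives $|Z|=1$. So $Z_j\to cZ$ strongly, and $Z_j\otimes Z_j$ converges strongly in $L^2_{\rm loc}$ on $B(o,8)\setminus S_\infty$. Let $\xi$ and $\eta$ be the limits of $\xi_j$ and of the cutoffs. By (iii), the integral in question tends to $c^2\int\xi\Hess\eta(Z,Z)$.

The function $\eta$ vanishes near $S_\infty$, equals $1$ outside $B(S_\infty,7\theta)$, and satisfies $|\Delta\eta|\le C/\theta^2$. By \eqref{sinf} and the proof of \eqref{hess}, on $B(o,5)$ we have
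\[\|1-\eta\|\le C\sqrt m\,\theta,\qquad\int|\nabla\eta|\le Cm\theta,\qquad\int|\Hess\eta|\le Cm.\]
Let $\xi'$ be $P_\theta\xi$ multiplied by a cutoff from (i) for the balls $B(o,3)\subset B(o,5)$. Then
\[\xi'\ge0,\qquad|\xi-\xi'|\le C\sqrt\theta,\qquad|\nabla\xi'|\le C,\qquad\|\Hess\xi'\|\le C/\sqrt\theta.\]
Lemma~\ref{calib} with $\varphi=\xi'(1-\eta)$ gives
\[\int\xi'\Hess\eta(Z,Z)\le\int(1-\eta)|\Hess\xi'|+2\int|\nabla\xi'||\nabla\eta|\le Cm\sqrt\theta.\]
Replacing $\xi'$ by $\xi$ costs at most another $Cm\sqrt\theta$.
\end{proof}

The following statement is the goal of this section. In Euclidean space it is a dual form of an $L^2$-bound for transport densities; compare \cite{dep}. Put $b=(2\rho-d_y/2)^+$.

\begin{keylemma}\label{key}
Let $h$ be a locally Lipschitz function on $\Omega$ with bounded gradient and $0\le h\le b$. Then there is a locally $1$-Lipschitz function $u$ on $\Omega$ such that
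\[\|u-h\|\le\|(|\nabla h|-1)^+\|.\]
\end{keylemma}

\begin{proof}
Fix $M$. Let $u$ minimize $\int G(W)+\frac\eps2W^2+\frac12(u-h)^2$ on $W^{1,2}(\Omega)$. By truncation, $0\le u\le2\rho$. With $g=u-h$ we have
\begin{equation}\label{EL}
\int Z\cdot\nabla\varphi=-\int g\varphi\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}
Taking $\varphi=u$ gives $\int\sigma W\le\|h\|^2$. Taking $\varphi=(u-b)^+$ gives $\int_{u>b}\sigma(W-\frac12)\le0$, and hence $\int_{u>b}a\le\eps\vol\Omega$. Outside $\Omega_4$ we have $b=0$, and $a=0$ almost everywhere on $\{u=0\}$. Together with Lemma~\ref{pde}(a), this shows that as $\eps\to0$,
\begin{equation}\label{far}
(\sigma-M\,1_{\Omega_4})^+\to0\quad\text{and}\quad\eps W\to0\qquad\text{in $L^2(\Omega)$ and in $L^4_{\rm loc}(\Omega)$.}
\end{equation}

\parbf{Claim.} \emph{There is a sequence of pairs $(\eps,r)\to(0,0)$ along which}
\[\int(1-\eta_r)\sigma^2+\int\sigma|\nabla\eta_r|\to0\qquad\text{\emph{and}}\qquad\limsup\int\Hess\eta_r(Z,Z)\le0.\]

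In case (B), this follows from \eqref{D}, \eqref{hess} and \eqref{far}, by choosing first $r$ and then $\eps$.

Consider case (A). The same estimates and \eqref{tubes} give the first assertion whenever $\eps$ is small enough in terms of $r$. They also bound $\limsup_{\eps\to0}$ of the right side of \eqref{main}, for $\eta=\eta_r$, independently of $r$. So along a sequence $\eps\to0$ the measures $Q\vol$ converge weakly on $\Omega$ to a \emph{finite} measure. Its mass in $\{d_S\le t\}$ tends to $0$ with $t$.

Fix $\theta<1/10$ and a sequence $t_j\to0$, and write $\eta^j=\eta_{\theta t_j}$. By the above, we can choose $\eps_j$ such that
\[\int_{\Omega_6\cap\{t_j^2\le d_S\le10t_j\}}\bigl(Q_j+t_j^{-2}(\eps_jW_j)^4\bigr)<e_j,\qquad\text{where }e_j\to0.\]
By \eqref{far} we can also arrange that the integral of $|\Hess\eta^j|\,((\sigma_j-M1_{\Omega_4})^+)^2$ tends to $0$.

Let $\mathcal N_j$ be a maximal $t_j$-separated subset of $S\cap B(y,5\rho)$. By \eqref{doub}, the balls $B(s,20t_j)$ with $s\in\mathcal N_j$ have bounded overlap. Choose $C/t_j$-Lipschitz functions $\xi_s\ge0$ vanishing outside $B(s,3t_j)$, whose sum is at most $1$ and equals $1$ on $\Omega_4\cap\{d_S<t_j\}$. Then
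\[\int\Hess\eta^j(Z_j,Z_j)=\sum_{s\in\mathcal N_j}I_s+o(1),\qquad I_s=\int\xi_s\Hess\eta^j(Z_j,Z_j).\]

Fix $\delta>0$. Egorov's theorem gives a compact set $S'\subset S\cap B(y,6\rho)$, missing at most $\delta$ of the $\mu$-measure of $B(y,6\rho)$, on which the convergence of $(t_j^{-1}Y,s)$ to the tangent cones is uniform. In particular the tangent cone depends continuously on $s\in S'$. Call $s\in\mathcal N_j$ \emph{typical} if
\[d_{S'}(s)\le t_j,\qquad\mu B(s,20t_j)\le t_j^{n-2}/\delta,\]
and the quantity in \eqref{small}, computed at $s$, is at most $\sqrt{e_j}$.

Any sequence of typical points has a subsequence to which Lemma~\ref{blow} applies. Hence $I_s\le CM^2\sqrt\theta\,\mu B(s,20t_j)$ for all typical $s$, once $j$ is large. The sum of these terms is at most $CM^2\sqrt\theta\,\mu(S)$.

By \eqref{mu} and the bounded overlap, the number of other points is at most
\[C\bigl(\delta+\delta\mu(S)+\sqrt{e_j}\bigr)\,t_j^{2-n}.\]
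By \eqref{mu}, \eqref{doub} and \eqref{hess}, each of them satisfies $\int\xi_s|\Hess\eta^j|\le C_\theta t_j^{n-2}$, where $C_\theta$ depends only on $n$ and $\theta$. Letting $j\to\infty$ and then $\delta\to0$, we obtain
\[\limsup_{j\to\infty}\int\Hess\eta^j(Z_j,Z_j)\le CM^2\sqrt\theta\,\mu(S).\]
Since $\theta$ is arbitrary, the claim follows.

\medskip

Along the sequence from the claim, \eqref{main} gives
\[\int\eta_rQ\le\|g\|^2+K\|\sigma\|^2+o(1).\]
Take $\varphi=\eta_rua$ in \eqref{EL}. Since $W>1$ wherever $a>0$, we get
\begin{align*}
\|\sigma\|^2-o(1)\le\int\eta_ra\sigma W&=-\int u\,\bigl(\eta_rag+\eta_rZ\cdot\nabla a+aZ\cdot\nabla\eta_r\bigr)\\
&\le2\rho\|\sigma\|\bigl(2\|g\|+\sqrt K\|\sigma\|\bigr)+o(1).
\end{align*}
As $\rho<\frac1{100n}$, this implies $\|\sigma\|\le\|g\|+o(1)$. Next take $\varphi=g$:
\[\|g\|^2=\int Z\cdot(\nabla h-\nabla u)\le\int a\,(|\nabla h|-1)^++\frac\eps4\int|\nabla h|^2.\]
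Thus $\limsup\|g\|\le\|(|\nabla h|-1)^+\|$, a bound that does not depend on $M$.

For each $M$ pick a solution $u_M$ that satisfies this bound up to $1/M$. Let $u$ be a weak $L^2$-limit as $M\to\infty$; it satisfies the required inequality. Since $\int\chi(W)W\le\|h\|^2/M$, we have $\int(|\nabla u_M|-1)^+\to0$. In a convex neighborhood, (i) now gives $|\nabla P_tu_M|\le e^{Kt}(1+o(1))$ for every fixed $t$. So $P_tu$ is $e^{Kt}$-Lipschitz there, and $u$ is locally $1$-Lipschitz.
\end{proof}

\section{The proof}\label{sec:proof}

Put $U=R\cap B(y,\rho/10)$. We first produce geodesics from the Key Lemma. Then we pass from almost all geodesics to comparison, as in \cite{gw,li}.

\parbf{Existence of geodesics.}
Let $A=\bar B(p,\delta)$ and $E$ be disjoint compact balls in $U$. Denote by $L(f)$ the mean value of $f$ on $E$ minus its mean value on $A$. Let $f_0$ maximize $L$ among $1$-Lipschitz functions on $A\cup E$, normalized by $\min_Af_0=0$. Put
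\[w(x)=\min_{z\in A}\{f_0(z)+|zx|\}.\]
Then $w=f_0$ on $A$ and $w\ge f_0$ on $E$, so $w$ is also a maximizer. Call $x\in E$ \emph{visible} if a geodesic in $R$ joins it to a point $z$ at which this minimum is attained. Let us show that almost every point of $E$ is visible.

By Lemma~\ref{baire}, in both cases there are arbitrarily small $r$ for which $r^{-2}\vol(\Omega\cap\{d_S<2r\})$ is below a fixed bound. Take $N$ such radii, with $r_{i+1}<r_i/2$ and $2r_1<\min_Ad_S$. Put
\[V=\frac1N\sum_{i=1}^N\frac1{r_i}\,\chi'(d_S/r_i).\]
The summands have disjoint supports, so $\|V\|_{L^2(\Omega)}^2=O(1/N)$. The integral of $V$ along any curve from $A$ to $\{d_S\le r_N\}$ is at least $1$.

Let $w_t(x)$ be the infimum of $f_0(z)+\int_\gamma(1+tV)$ over $z\in A$ and curves $\gamma$ in $R$ from $z$ to $x$. Then $w_0=w$, $w_t=w$ on $A$, and $|\nabla w_t|\le1+tV$. For small $t$, the function $h=\min\{w_t,b\}$ agrees with $w_t$ on $A\cup E$. Let $u$ be given by the Key Lemma. It is $1$-Lipschitz on $A\cup E$, because $R$ is a length space. Therefore
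\[\frac1{\vol E}\int_E(w_t-w)=L(h)-L(w)\le L(h-u)\le C't\,\|V\|_{L^2(\Omega)},\]
where $C'$ depends only on $A$ and $E$.

Curves of bounded length that start in $A$ and stay in $\{d_S\ge r_N\}$ lie in a compact subset of $R$. Indeed, the closed $r_N/2$-neighborhood of a compact subset of $\{d_S\ge r_N\}$ is compact. So if $x$ is not visible, all nearly minimizing curves for $w(x)$ meet $\{d_S\le r_N\}$. Then $w_t(x)\ge w(x)+t$ for all small $t$. By Fatou's lemma such points lie in a set of volume $O(1/\sqrt N)$. It remains to let $N\to\infty$.

\parbf{Comparison.}
Keep $p$ and $E$ fixed, and let $\delta$ be small. The function $f=w-3\delta$ satisfies $|f-d_p|\le4\delta$. It is semiconcave inside $E$, since locally it is a minimum of functions $d_q+\mathrm{const}$, with $q$ on a small sphere.

Let $x$ be visible along $[zx]$, and take an interior point $z'$ of $[zx]$ with $|zz'|<\delta$. Then $f$ is supported from above at $x$ by $d_{z'}+c$, where
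\[c=f_0(z)+|zz'|-3\delta<0.\]
By Lemma~\ref{tube} and the monotonicity of $\mathrm{ct}$, this barrier satisfies \eqref{conc} near $x$. By semiconcavity, $f$ satisfies \eqref{conc} along any geodesic inside $E$ almost all of whose points are visible.

Fix a point $q$ in a small convex neighborhood $E'\subset E$. For fixed $t\in(0,1)$, the point $x_t\in[qx]$ with $|qx_t|=t|qx|$ determines $x\in E'$ in a Lipschitz way. By Fubini's theorem, for almost every $x$ almost all points of $[qx]$ are visible. Any proper subsegment of a geodesic in $E'$ is a limit of such geodesics. So $f$ satisfies \eqref{conc} inside $E$.

Now let $\delta\to0$, and use the local comparison near $p$ itself. We conclude that, for every $p\in U$, the function $d_p$ satisfies \eqref{conc} along all geodesics in $U$.

We have also seen that a dense set of pairs in $U$ is joined by geodesics in $R$. By Lemma~\ref{tube} and the local compactness of $R$, so is every pair sufficiently close to two interior points of such a geodesic. Hence $(*)$ applies to an open dense set of quadruples in $B(y,\rho/30)$. By continuity the $\kappa$-comparison holds in this ball. So $y$ is good, a contradiction.\qed

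\section{Remarks}\label{sec:rem}

\parbf{The exponent in (A) is optimal.}
Let $\lambda$ be the natural probability measure on a self-similar Cantor set $\mathcal C\subset[0,1]\subset\mathbb C$ of dimension $d\in(0,1)$. The potential
\[\varphi(z)=\int\log|z-w|\,d\lambda(w)\]
is continuous on $\mathbb C$ and harmonic outside $\mathcal C$. So the complete metric $e^{\varphi}|dz|$ is flat outside $\mathcal C$. Since $\varphi$ is continuous, all tangent cones are Euclidean planes. For the same reason, curves can be moved off $\mathcal C$ with an arbitrarily small increase of length. Thus this surface is the completion of its flat part.

However, $\varphi(z)=\log|z|+o(1)$ at infinity. So large balls of radius $r$ have area $(2\pi+o(1))r^2$, and by Bishop's inequality the curvature is not $\ge0$.

Take the product with $\mathbb R^{n-2}$. The exceptional set then has Hausdorff and packing dimension $n-2+d$, and all tangent cones are $\mathbb R^n$. This disproves \cite[Conjecture 3.3]{li2} for every $n\ge2$.

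\parbf{The bound in (B) is optimal.}
Let $n\ge3$. Multiply a punctured flat cone of angle greater than $2\pi$ by a small flat $(n-2)$-torus. For $T=\bar X\setminus X$ we get $\vol B(T,r)=cr^2$, where $c>0$ is as small as we wish. The completion has no lower curvature bound.

\parbf{One missing point can be too many.}
No condition on the size of $T$ alone is sufficient, even for $n\ge3$.

Consider the flat slab $P=\mathbb T^{n-1}\times[0,1]$. List all pairs $(U_i,U_i')$ of sets from countable bases of its top and bottom faces. At step $i$, choose congruent round open discs in $U_i$ and $U_i'$ whose closures miss the closures of the earlier discs. Skip the step if this is impossible. Let $X$ consist of the open slab and all these discs, with each pair of discs glued by a translation. It is a connected flat manifold, and there is a natural $1$-Lipschitz surjection $P\to\bar X$.

Take a point in each face, outside the open discs. No neighborhood of such a point is covered by finitely many of the closed discs. So there are glued discs arbitrarily close to the two points. Hence $\bar X\setminus X$ is a single point $o$.

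The ball $B(o,r)$ contains half of the $r$-tube around the boundary of a disc. So its volume is at least $cr^2$ for some $c>0$. By Bishop's inequality, $\bar X$ has no lower curvature bound.

\parbf{What is left.}
We do not know whether packing measure can be replaced by Hausdorff measure in (A). The proof covers $S$ by balls of equal radii, and Lemma~\ref{cut} depends on this.

\end{document}
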